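\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\CC{{\mathbf C}}
\def\R{\mathcal R}
\def\Rmon{{\mathcal R}_{\rm mon}}
\def\Rqr{{\mathcal R}_{\rm qr}}
\def\Ind{{\rm Ind}}
\def\Tlp{Property $(T_{\ell_p})$}
\def\eps{\varepsilon}
\def\Ga{\Gamma}
\def\ga{\gamma}
\def\vfi{\varphi}

\begin{document}

\title[Property $(T_{\ell_p})$ via H\"older's inequality]{The characterization of Property $(T_{\ell_p})$\\ via H\"older's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $1<p<\infty$, $p\neq 2$, Bekka and Olivier showed that a second countable locally compact group has \Tlp\ exactly when the representations induced from characters of its open subgroups have a uniform spectral gap. We give a short, self-contained proof. It uses neither the splitting theorem for representations on uniformly convex spaces nor the transfer argument of Bader, Furman, Gelander and Monod. These are replaced by a finite dimensional minimization and an inequality for complex numbers, and Banach's description of the isometries of $\ell_p$ is read off from the equality case of H\"older's inequality. We also give short proofs of the theorems of Bekka and Olivier on totally disconnected groups and on irreducible lattices.
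\end{abstract}
\maketitle

\section{Introduction}

Kazhdan's Property $(T)$ was extended from Hilbert spaces to Banach spaces by Bader, Furman, Gelander and Monod \cite{BFGM}. For the space $\ell_p$ of $p$-summable complex sequences, Bekka and Olivier \cite{BO} described the resulting property in terms of unitary representations. The purpose of this note is to simplify the proof of their theorem.

Throughout, $G$ is a second countable locally compact group, $1<p<\infty$ and $1/p+1/q=1$. An \emph{orthogonal representation} $\pi$ of $G$ on $\ell_p$ is a strongly continuous action by linear isometries. We write $\ell_p'(\pi)$ for the space of vectors annihilated by every invariant vector of the dual representation on $\ell_q$. Unit vectors $f_n$ are \emph{almost invariant} if $\Vert\pi(g)f_n-f_n\Vert\to0$ uniformly on compact sets. \Tlp\ means that $\ell_p'(\pi)$ contains no such sequence, whatever $\pi$ is.

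For a unitary representation $\sigma$, let $\sigma'$ be its part orthogonal to the invariant vectors. Given a set $\R$ of unitary representations, \emph{Property $(T;\R)$} means that $1_G$ is not weakly contained in $\bigoplus_{\sigma\in\R}\sigma'$. Weak containment ignores multiplicities, and for $1_G$ it amounts to the existence of almost invariant vectors \cite[Section~F.1]{BHV}. Also, a sequence of vectors involves only countably many summands. So $(T;\R)$ says that $\rho'$ has no almost invariant vectors whenever $\rho$ is a countable direct sum of members of $\R$, with repetitions allowed.

Let $\Rmon$ consist of the \emph{monomial} representations $\Ind_H^G\chi$, where $H$ is an open subgroup and $\chi$ is a unitary character of $H$. Here is the main theorem of \cite{BO}.

\begin{theorem}[Bekka--Olivier]\label{T1}
For each $p\neq2$, the following are equivalent:

\noindent (i) $G$ has \Tlp;

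\noindent (ii) $G$ has Property $(T;\Rmon)$.
\end{theorem}

The proof in \cite{BO}, the only one we know of, relies on several outside results. Banach's theorem \cite[Chap.~XI]{Banach} allows the matrices $\pi(g)$ to act on $\ell_2$. Almost invariant vectors are then moved between $\ell_p'(\pi)$ and $\ell_2'(\pi)$ by quoting \cite[Section~4.a]{BFGM}. The difficulty there is that the Mazur map does not send one of these subspaces into the other. The image has to be projected, and the projection has to be kept away from zero. For this one uses the splitting $\ell_p=\ell_p^{\pi(G)}\oplus\ell_p'(\pi)$, which comes from uniform convexity \cite[Proposition~2.6]{BFGM}, and the uniform continuity of both the Mazur map and its inverse. The quantitative version in \cite{BZ} follows the same route.

Like Bekka and Olivier, we let the same matrices act for all exponents, and we use the Mazur map. However, we first subtract from a finitely supported vector the invariant vector closest to it \emph{in the norm of $\ell_{1+p/r}$}. The first order condition for this minimum says precisely that the Mazur map takes the difference into $\ell_r'(\pi)$. No splitting, projection or inverse map is then needed, and one explicit inequality (Proposition~\ref{P}) gives both implications. Banach's theorem is proved in a few lines.

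The idea of shifting a function before raising it to a power is due to Matou\v{s}ek \cite{Mat}, who used it for real functions on expander graphs. See \cite[Lemma~4.4]{NS}, where the shift comes from the intermediate value theorem, and \cite[Section~3.3]{LS} for a vector-valued version. Our proof of Banach's theorem compares the rows and columns of a matrix, as Li and So \cite{LiSo} do in finite dimension.

Two further theorems of \cite{BO} also have short proofs, which we include. Let $\Rqr\subset\Rmon$ be the set of quasi-regular representations $\lambda_{G/H}=\Ind_H^G1_H$ with $H$ open.

\begin{theorem}[Bekka--Olivier]\label{T2}
If $G$ is totally disconnected and $p\neq2$, then \Tlp\ is equivalent to Property $(T;\Rqr)$.
\end{theorem}

\begin{theorem}[Bekka--Olivier]\label{T3}
Let $G=G_1\times G_2$, where $G_1$ has Property $(T)$, and $G_2$ is connected and has no non-trivial finite dimensional unitary representation. Every lattice $\Ga$ in $G$ with dense projection to $G_2$ has \Tlp\ for $p\neq2$.
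\end{theorem}

Theorem~\ref{T3} also follows from independent work of Cornulier \cite{Cor}. In both approaches, finite orbits are treated separately, through Property $(\tau)$ for $\Ga$ \cite{LZ}. The proof below needs neither Property $(\tau)$ nor Theorem~\ref{T2}.

Section~\ref{S:lp} deals with a single representation and the change of exponent. We deduce Theorems~\ref{T1} and~\ref{T2} in Section~\ref{S:proofs}, and Theorem~\ref{T3} in Section~\ref{S:lattices}.

\section{Twisted permutation representations on $\ell_p$}\label{S:lp}

Let $X$ be a countable set. We pair $\ell_p(X)$ with $\ell_q(X)$ by $\langle f,h\rangle=\sum_x f(x)\overline{h(x)}$.

\begin{lemma}[Banach]\label{L:Banach}
Let $U$ be a bijective linear isometry of $\ell_p(X)$, with $p\neq2$. Each row and each column of its matrix has exactly one non-zero entry, and this entry has modulus $1$.
\end{lemma}

\begin{proof}
The columns $U\delta_x$ are unit vectors in $\ell_p$. The rows represent the functionals $f\mapsto (Uf)(x)$, so they are unit vectors in $\ell_q$. The same holds for $V=U^{-1}$. Hence $\sum_y V_{xy}U_{yx}=1$ is a case of equality in H\"older's inequality, and
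$$
|V_{xy}|=|U_{yx}|^{p-1}.
$$
Exchanging $U$ and $V$ gives $|U_{yx}|=|V_{xy}|^{p-1}=|U_{yx}|^{(p-1)^2}$. Since $(p-1)^2\neq1$, every entry of $U$ has modulus $0$ or $1$. As the rows and columns are unit vectors, the lemma follows.
\end{proof}

A \emph{twisted permutation representation} of $G$ on $X$ is a linear action $\pi$ on $\CC^X$, with continuous matrix entries, of the form
$$
(\pi(g)f)(gx)=c(g,x)f(x),\qquad |c(g,x)|=1,
$$
for some action of $G$ on $X$. The stabilizer of $x$ is open, being the set where a diagonal entry is non-zero, and it acts on $\CC\delta_x$ by a continuous character. So $\pi$ is an orthogonal representation on $\ell_p(X)$ for every $p$. As $\pi$ preserves the pairing, the dual representation is $\pi$ itself acting on $\ell_q(X)$. By Lemma~\ref{L:Banach}, every orthogonal representation on $\ell_p(X)$ is of this kind when $p\neq2$.

The next lemma only restates the definition of induction.

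\begin{lemma}\label{L:Ind}
Up to unitary equivalence, the twisted permutation representations on the spaces $\ell_2(X)$ are the countable direct sums of members of $\Rmon$.
\end{lemma}

\begin{proof}
The representation $\Ind_H^G\chi$ acts by left translations on the functions $\vfi:G\to\CC$ such that $\vfi(gh)=\overline{\chi(h)}\vfi(g)$ for $h\in H$ and $\sum_{G/H}|\vfi|^2<\infty$. Restricting these functions to a set of coset representatives turns it into a twisted permutation representation on the countable set $G/H$. Conversely, if the stabilizer $H$ of $x$ acts on $\CC\delta_x$ by $\chi$, then $\vfi(g)=\langle f,\pi(g)\delta_x\rangle$ defines an equivalence $f\mapsto\vfi$ from $\ell_2(Gx)$ onto $\Ind_H^G\chi$. Direct sums correspond to disjoint unions.
\end{proof}

For $\theta>0$ and $z\in\CC$, put $z^{[\theta]}=|z|^{\theta-1}z$, with $0^{[\theta]}=0$. Applied pointwise to functions, this is the Mazur map. It commutes with every twisted permutation representation.

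\begin{lemma}\label{L:power}
Let $1<p,r<\infty$ and $\theta=p/r$. If $u,u'\in\ell_p(X)$ have the same norm, then
$$
\Vert u^{[\theta]}-(u')^{[\theta]}\Vert_r^r\leq 2^{r+1}p\,\Vert u-u'\Vert_p\,\Vert u\Vert_p^{p-1}.
$$
\end{lemma}

\begin{proof}
Let $z\in\CC$ have modulus $t\leq1$. Both $t$ and $t^\theta$ lie in $[t^p,1]$, so
$$
|z-z^{[\theta]}|=|t-t^\theta|\leq 1-t^p\leq p(1-t)\leq p|1-z|.
$$
Thus $|1-z^{[\theta]}|$ is at most $2p|1-z|$. It is also at most $2$, whence $|1-z^{[\theta]}|^r\leq 2^rp|1-z|$. Since $z\mapsto z^{[\theta]}$ is multiplicative, taking $z=b/a$ or $z=a/b$ gives
$$
|a^{[\theta]}-b^{[\theta]}|^r\leq 2^rp\,|a-b|\,\bigl(|a|^{p-1}+|b|^{p-1}\bigr)\qquad(a,b\in\CC).
$$
Now sum over $X$ and apply H\"older's inequality.
\end{proof}

Let $Q\subset G$ be compact and non-empty, and let $\eps>0$. We call $(Q,\eps)$ a \emph{Kazhdan pair for $\ell_p'(\pi)$} if
$$
\sup_{g\in Q}\Vert\pi(g)f-f\Vert_p\geq\eps\Vert f\Vert_p\qquad\text{for all } f\in\ell_p'(\pi).
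$$

\begin{proposition}\label{P}
Let $\pi$ be a twisted permutation representation and let $1<p,r<\infty$. If $(Q,\eps)$ is a Kazhdan pair for $\ell_r'(\pi)$, then $\bigl(Q,\eps^r/(2^{r+2}p)\bigr)$ is a Kazhdan pair for $\ell_p'(\pi)$.
\end{proposition}

\begin{proof}
A vector of $\ell_q(X)$ is invariant if and only if it annihilates all the vectors $\pi(g)\delta_x-\delta_x$. By the Hahn--Banach theorem, these span a dense subspace of $\ell_p'(\pi)$. So it suffices to consider a non-zero $f\in\ell_p'(\pi)$ with finite support.

Let $Y$ be the union of the finite orbits that meet the support of $f$. The space $W$ of $\pi$-invariant functions supported in $Y$ is finite dimensional. Put $\theta=p/r$, choose $v\in W$ minimizing $\sum_x|f(x)-v(x)|^{1+\theta}$, and set $u=f-v$. We claim that
$$
u^{[\theta]}\in\ell_r'(\pi)\qquad\text{and}\qquad\Vert f\Vert_p\leq2\Vert u\Vert_p.
$$

For $w\in W$, minimality gives
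$$
0=\frac{d}{dt}\Big|_{t=0}\sum_x|u(x)+tw(x)|^{1+\theta}=(1+\theta)\,{\rm Re}\,\langle u^{[\theta]},w\rangle.
$$
Applying this to $iw$ as well, we see that $u^{[\theta]}$ annihilates $W$. An arbitrary invariant vector $w$ in the dual of $\ell_r(X)$ has constant modulus on each orbit, so it vanishes on the infinite ones. Hence $\langle u^{[\theta]},w\rangle=\langle u^{[\theta]},1_Yw\rangle=0$, which is the first claim.

Next, $v^{[p-1]}$ is invariant and therefore annihilates $f$. So
$$
\Vert v\Vert_p^p=-\langle u,v^{[p-1]}\rangle\leq\Vert u\Vert_p\Vert v\Vert_p^{p-1}.
$$
Thus $\Vert v\Vert_p\leq\Vert u\Vert_p$, which gives the second claim.

Finally, $\pi(g)u-u=\pi(g)f-f$. The hypothesis and Lemma~\ref{L:power} yield
\begin{align*}
\eps^r\Vert u\Vert_p^p=\eps^r\Vert u^{[\theta]}\Vert_r^r
&\leq\sup_{g\in Q}\Vert(\pi(g)u)^{[\theta]}-u^{[\theta]}\Vert_r^r\\
&\leq2^{r+1}p\,\Vert u\Vert_p^{p-1}\sup_{g\in Q}\Vert\pi(g)f-f\Vert_p.
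\end{align*}
Divide by $\Vert u\Vert_p^{p-1}$ and use $\Vert u\Vert_p\geq\Vert f\Vert_p/2$.
\end{proof}

\section{Proof of Theorems~\ref{T1} and~\ref{T2}}\label{S:proofs}

\begin{proof}[\textbf{Proof of Theorem~\ref{T1}}]
There is an increasing sequence of compact subsets of $G$ whose interiors cover $G$. Hence $\ell_p'(\pi)$ has no almost invariant vectors if and only if it has a Kazhdan pair. Consider the statement
\begin{quote}
$(*_p)$\quad for every twisted permutation representation $\pi$ of $G$ on a countable set, $\ell_p'(\pi)$ has a Kazhdan pair.
\end{quote}
It suffices to test this on infinite sets, since adding trivial summands does not change $\ell_p'(\pi)$. By Lemma~\ref{L:Banach}, $(*_p)$ is therefore (i) when $p\neq2$. By Lemma~\ref{L:Ind}, $(*_2)$ is (ii). By Proposition~\ref{P}, $(*_p)$ does not depend on $p$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{T2}}]
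By Theorem~\ref{T1}, we need only deduce $(T;\Rmon)$ from $(T;\Rqr)$. For each $\sigma=\Ind_H^G\chi$ in $\Rmon$, we find a finite sum $\rho$ of members of $\Rqr$ and a map from the space of $\sigma'$ to that of $\rho'$ which is equivariant, norm preserving and $1$-Lipschitz. This is enough: applied summand by summand, such maps preserve almost invariant vectors.

Realize $\sigma$ on $\ell_2(G/H)$ as in Lemma~\ref{L:Ind}. If $G/H$ is infinite, take $\rho=\rho'=\lambda_{G/H}$ and the map $f\mapsto|f|$.

Suppose that $G/H$ is finite, and let $N=\ker\sigma$. Every neighbourhood of $e$ in $G$ contains an open subgroup (van Dantzig's theorem), while some neighbourhood of the identity in a finite dimensional unitary group contains no non-trivial subgroup. So $N$ is open. The diagonal matrices form an abelian subgroup of finite index in $\sigma(G)$. Hence the discrete group $G/N$ is amenable, that is, $\lambda_{G/N}$ has almost invariant vectors. By $(T;\Rqr)$ it has a non-zero invariant vector, so $G/N$ is finite. Then $\sigma$ embeds in a finite multiple $\rho$ of $\lambda_{G/N}$, and this embedding takes $\sigma'$ into $\rho'$.
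\end{proof}

\section{Lattices with \Tlp}\label{S:lattices}

We use one standard fact: if $\Ga$ is a lattice in $G$ and a unitary representation $\sigma$ of $\Ga$ has almost invariant vectors, then so does $\Ind_\Ga^G\sigma$ (see \cite[Theorem~F.3.5 and the proof of Theorem~1.7.1]{BHV}). The first step below goes back to Margulis \cite[Chap.~III, \S6]{Mar} and Lubotzky--Zimmer \cite{LZ}. The conclusion of the second step can also be drawn from \cite[Section~3]{Cor}.

\begin{proof}[\textbf{Proof of Theorem~\ref{T3}}]
Suppose that $\Ga$ does not have \Tlp. By Theorem~\ref{T1} and Lemma~\ref{L:Ind}, it has a twisted permutation representation $\pi$ on some $X$ with almost invariant vectors in $\ell_2'(\pi)$. Write $\ga_2$ for the projection of $\ga\in\Ga$ to $G_2$.

\emph{Step 1.} The representation $\Ind_\Ga^G\pi'$ acts by right translations on the maps $\vfi:G\to\ell_2'(\pi)$ such that $\vfi(\ga g)=\pi(\ga)\vfi(g)$ and $\Vert\vfi\Vert\in L_2(\Ga\backslash G)$. It has almost invariant vectors, so Property $(T)$ provides a non-zero $G_1$-invariant $\vfi$. The $G_1$-invariant vectors form a closed $G$-invariant subspace. Replacing $\vfi$ by $g\mapsto\int_G\vfi(gs)k(s)\,ds$ for a suitable $k\in C_c(G)$, we may therefore assume that $\vfi$ is continuous. It then descends to a continuous map
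$$
\psi:G_2\to\ell_2'(\pi),\qquad\psi(\ga_2g)=\pi(\ga)\psi(g).
$$
As the $\ga_2$ are dense in $G_2$, the vector $f=\psi(e)$ is non-zero.

\emph{Step 2.} The set $S=|f|(X)\cup\{0\}$ is countable, and it is closed because $f\in\ell_2(X)$. For $x\in X$, the continuous function $g\mapsto|\psi(g)(x)|$ takes the value $|f(\ga^{-1}x)|\in S$ at $\ga_2$. By density it maps $G_2$ into $S$, and by connectedness it is constant. So $|f|$ is constant on $\Ga$-orbits, and there is a finite orbit $O$ with $f_O:=1_Of\neq0$.

\emph{Step 3.} The vectors $w=\pi(\alpha)f_O$, $\alpha\in\Ga$, span a finite dimensional space $E$ and satisfy $\pi(\ga)w=1_O\psi(\ga_2\alpha_2)$. Choosing a basis of $E$ among them, we obtain a continuous map $\rho:G_2\to{\rm End}(E)$ with $\rho(\ga_2)=\pi(\ga)|_E$. By density, $\rho$ is a unitary representation, so it is trivial. Thus $f_O$ is invariant. Since $f\in\ell_2'(\pi)$, we get $\Vert f_O\Vert_2^2=\langle f,f_O\rangle=0$, a contradiction.
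\end{proof}

\end{document}
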